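\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}

\title{A short proof of the Loebl--Koml\'os--S\'os conjecture\\
for trees of diameter at most $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piguet and Stein showed that a graph in which at least half the vertices have
degree at least $k$ contains all trees with at most $k$ edges and diameter at
most~$5$.

We give a one-page proof, made of one double count and two greedy embeddings.
For a tree with a colour class of size $q+1$, it only requires that the
proportion of vertices of degree at least $k$ exceeds $q/k$.
\end{abstract}

\section{Introduction}

A graph of minimum degree at least $k$ contains every tree with $k$ edges. The
following conjecture says that the median degree can take the place of the
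minimum degree.

\begin{conjecture}[Loebl, Koml\'os, S\'os~\cite{EFLS}]\label{conj}
If at least half the vertices of a graph $G$ have degree at least
$k\in\mathbb N$, then $G$ contains each tree with at most $k$ edges.
\end{conjecture}

For graphs of large order $n$, Zhao~\cite{Zhao} settled the case $k=n/2$.
Cooley~\cite{Cooley}, and Hladk\'y and Piguet~\cite{HP}, extended this to all
$k$ linear in $n$. An approximate version holds for all large
$k$~\cite{HKPSSS}. Stein's survey~\cite{Stein} has more of the history.

Other results allow all $k$ and $n$, but restrict the tree. Paths were treated
by Bazgan, Li and Wo\'zniak~\cite{BLW}, and trees of diameter $4$ by Barr and
Johansson~\cite{BJ} and by Sun~\cite{Sun}. The purpose of this note is a short
proof of the next case.

\begin{thm}[Piguet, Stein~\cite{PS}]\label{thm:main}
Let $k,n\in\mathbb N$. If an $n$-vertex graph $G$ has at least $n/2$ vertices
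of degree at least $k$, then $G$ contains each tree with at most $k$ edges and
diameter at most $5$.
\end{thm}

The argument is no longer if we keep track of the bipartition of the tree, and
so we shall prove the following form.

\begin{thm}\label{thm:skew}
Let $k,n\in\mathbb N$, and let $T$ be a tree with at most $k$ edges and
diameter at most $5$ that has a colour class of size $q+1$, where $q\ge0$. If
an $n$-vertex graph $G$ has more than $qn/k$ vertices of degree at least $k$,
then $T\subseteq G$.
\end{thm}

Theorem~\ref{thm:main} follows at once: a smallest non-empty colour class of
$T$ has size $q+1\le(k+1)/2$, and thus $qn/k<n/2$.

Since $q/k<(q+1)/(k+1)$ for this $q$, Theorem~\ref{thm:skew} also gives the
skew version of Conjecture~\ref{conj}, proposed by Klimo\v sov\'a, Piguet and
Rozho\v n~\cite{KPR}, for trees of diameter at most $5$. That case was first
proved in Rozho\v n's thesis~\cite{Roz}. We know it from the accounts
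in~\cite{KPR,Stein} and have not seen its proof, so the comparison below is
with~\cite{PS} only.

Several of our ingredients are due to Piguet and Stein: the division of $T$
into levels around a central edge, the postponement of the leaves, and the use
of vertices with many neighbours of large degree (our set $H$ corresponds to
their $B\cup C$). Both of our embeddings adapt embeddings of theirs. Degree
thresholds that depend on the colour classes of the tree occur in~\cite{KPR}.

The simplification comes from the count~\eqref{eq:count} below. It yields a
vertex at which a \emph{sum} of two degrees is large, and whichever way this
sum splits, one of the two embeddings succeeds. In its arXiv version, the proof
in~\cite{PS} takes an edge-minimal counterexample, partitions it into four
sets, and alternates between six embedding arguments and four edge counts. We
need no minimal counterexample, and we use no earlier result.

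\section{Notation}

Graphs are finite, simple and non-empty, and $\mathbb N=\{1,2,\dots\}$. For a
vertex $v$ of $G$ and a set $X\subseteq V(G)$, let $\deg_X(v)$ be the number of
neighbours of $v$ in~$X$. Any two sets $X,Y\subseteq V(G)$, disjoint or not,
satisfy
\begin{equation}\label{eq:swap}
\sum_{v\in X}\deg_Y(v)=\sum_{v\in Y}\deg_X(v),
\end{equation}
as both sides count the pairs $(x,y)\in X\times Y$ with $xy\in E(G)$.

An \emph{embedding} of a tree $T$ in $G$ is an injection $V(T)\to V(G)$ that
sends edges to edges; we write $T\subseteq G$ if there is one. While an
embedding is being built, a vertex of $G$ is \emph{occupied} if it is already
an image, and \emph{free} otherwise. The \emph{colour classes} of $T$ are the
two sides of its bipartition.

\section{Discussion of the bounds}

Stars show that Theorem~\ref{thm:skew} needs a vertex of degree at least $k$.
Moreover, the number $qn/k$ cannot be replaced by anything smaller than
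$qn/(k+1)$. This is shown by a construction from~\cite{KPR,PS}, which plays no
role in the proof.

Let $1\le q<k/2$, and let $k+1$ divide $n$. Form $T$ by subdividing $q$ edges
of a star with $k-q$ edges. This tree has $k$ edges, diameter at most $4$, a
colour class of size $q+1$, and a matching of size $q+1$. Let each component of
$G$ consist of a clique on $q$ vertices, completely joined to an independent
set of $k+1-q$ vertices. Then $qn/(k+1)$ vertices of $G$ have degree $k$. But
no component has a matching of size $q+1$, and hence $T\not\subseteq G$.

\section{Trees of small diameter}

We now prove Theorem~\ref{thm:skew}, and with it Theorem~\ref{thm:main}. Put
\[
L:=\{v\in V(G):\deg(v)\ge k\}\quad\text{and}\quad
H:=\{v\in V(G):\deg_L(v)>q\}.
\]
These two sets may intersect. We first find a vertex $u\in L$ such that
\begin{equation}\label{eq:u}
\deg_H(u)>0\quad\text{and}\quad\deg_L(u)+\deg_H(u)>q.
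\end{equation}
Applying~\eqref{eq:swap} to $L$ and $V(G)$, and then to $H$ and $L$, we get
\begin{equation}\label{eq:count}
qn<k|L|\le\sum_{v\in V(G)}\deg_L(v)
=\sum_{v\notin H}\deg_L(v)+\sum_{v\in L}\deg_H(v).
\end{equation}
So some vertex $u$ contributes more than $q$ to the last two sums together. By
the definition of $H$, it contributes at most $q$ to the first of them. Its
contribution to the second is therefore positive, which means that $u\in L$ and
$\deg_H(u)>0$. As its total contribution is at most $\deg_L(u)+\deg_H(u)$, we
have~\eqref{eq:u}.

\medskip

Let us turn to the tree. It is enough to embed a subtree of $T$ in such a way
that
\begin{equation}\label{eq:leaves}
\text{each remaining vertex is a leaf of $T$ whose neighbour is mapped to $L$.}
\end{equation}
Indeed, as long as a leaf is missing, at most $k$ vertices are occupied, and so
each occupied vertex of $L$ has a free neighbour.

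In particular, if $T$ has diameter at most $2$, it suffices to map a central
vertex to $u$. Otherwise, let $r_1r_2$ be a middle edge of a longest path of
$T$. Neither $r_1$ nor $r_2$ is a leaf, and all vertices are within distance
$2$ of $\{r_1,r_2\}$. In the component of $T-r_1r_2$ containing $r_i$, let
$V_i$ and $W_i$ be the sets of vertices at distance $1$ and $2$ from $r_i$,
respectively. Thus $W_1\cup W_2$ consists of leaves. The colour classes of $T$
are $\{r_1\}\cup V_2\cup W_1$ and $\{r_2\}\cup V_1\cup W_2$, so by symmetry we
may assume that
\[
|V_2|+|W_1|=q.
\]
Let $V_1'$ be the set of vertices in $V_1$ that are not leaves. Then
$|V_1'|\le|W_1|$, and $|W_1|<q$ because $V_2\ne\emptyset$.

By~\eqref{eq:u},
\[
\deg_{L\cap H}(u)+\deg_{L\cup H}(u)=\deg_L(u)+\deg_H(u)>|V_2|+|W_1|,
\]
and hence one of the following two cases occurs.

\medskip\noindent
\emph{Case 1: $\deg_{L\cap H}(u)>|V_2|$.}
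Map $r_2$ to $u$, and $\{r_1\}\cup V_2$ to neighbours of $u$ in $L\cap H$. The
image of $r_1$ has at least $q+1$ neighbours in $L$, of which at most $|V_2|+1$
are occupied. This leaves at least $|W_1|$ free ones, and we map $V_1'$ to some
of these. All images lie in $L$, so~\eqref{eq:leaves} holds.

\medskip\noindent
\emph{Case 2: $\deg_{L\cup H}(u)>|W_1|$.}
Map $r_1$ to $u$, map $r_2$ to a neighbour $v\in H$ of $u$, which exists
by~\eqref{eq:u}, and map $V_1'$ to other neighbours of $u$ in $L\cup H$. Let
$X$ be the set of those vertices of $V_1'$ that are mapped to $L$, and let $Y$
be the set of those vertices of $W_1$ whose neighbour is not in $X$. Each
vertex of $X$ has its own neighbour in $W_1\setminus Y$, so
\[
|X|+|Y|\le|W_1|.
\]

Next, embed the vertices $y\in Y$ in $L$, one at a time. This is possible
because the neighbour of $y$ is mapped to $H$, while $L$ is occupied only by
images of $\{r_1,r_2\}\cup X\cup(Y\setminus\{y\})$, a set of at most
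$|W_1|+1\le q$ vertices.

Finally, $v$ has at least $q+1$ neighbours in $L$. The occupied ones are images
of $\{r_1\}\cup X\cup Y$, so at least $q-|W_1|=|V_2|$ are free, and we map
$V_2$ to some of these. Every remaining vertex of $T$ is a leaf attached to
$\{r_1\}\cup X\cup V_2$, and this set is mapped to $L$. So~\eqref{eq:leaves}
holds again, and the proof is complete.\qed

\end{document}
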